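\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\DD}{\mathcal{D}}

\begin{document}
\title{Random order of periodic orbit creations in the Lozi family}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ou constructed special periodic orbits of the Lozi family whose order of creation reverses close to the tent family. We prove that reversal is the rule. Choose $N$ periodic itineraries of length $p$ at random. As $p\to\infty$, their orders of creation at any finitely many distinct Jacobians become independent uniform permutations. In particular, at every nonzero Jacobian, asymptotically half of all pairs violate the one-dimensional order. Over any compact interval of Jacobians, the bifurcation curves of a typical pair cross on the order of $\log p$ times, always transversally. We also find the scales at which the one-dimensional order is lost. Finally, we realize every finite sequence of orders near every tent map with slope in $(1,2]$, and every single permutation by analytic curves.
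\end{abstract}

\begin{description}
\item[Keywords:] Lozi maps, symbolic dynamics, border collision bifurcations, forcing relation, extreme values
\end{description}

\section{Introduction}

A family of unimodal maps has no freedom in the order in which it creates periodic orbits. The kneading theory compares any two itineraries and tells which one forces the other \cite{Gu79,CE80,MT88}. Maps of the plane are less rigid. For instance, Holmes and Whitley \cite{HW84} found that bifurcation curves of H\'enon-type families cross between the one-dimensional and the area preserving limits. In this paper we measure how much of the one-dimensional order survives in the Lozi family \cite{Lo78}
\[
\Lambda_{a,b}(x,y)=(1-a|x|-by,\;x),\qquad (a,b)\in\Omega=\{a>1+|b|\}.
\]
The parameter $b$ is the Jacobian, and $b=0$ gives the tent family $T_a(x)=1-a|x|$.

Ishii \cite{Is97a} developed the symbolic dynamics on $\Omega$ and solved the first tangency problem. Ishii \cite{Is97b} and Ishii and Sands \cite{IS98} proved that, near the tent family, increasing $a$ never destroys an orbit. Yildiz \cite{Yi10} studied other directions, and noted that the effect of changing $b$ depends on the past of the orbit. The closest result to ours is the main theorem of Ou \cite{Ou22}, whose coordinates differ from ours by a scaling. For each $\hat b>0$, he constructs two pairs of periodic orbits that are created along two analytic curves over an interval $[0,\overline b]\subset[0,\hat b)$. The two curves cross exactly once, and transversally. His itineraries have the form $+(-)^{m-2}++(-)^{n-2}\pm$ with $n\in\{2,3\}$ and $m$ large.

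We consider all itineraries at once. An itinerary $I\in\{-,+\}^p$ is \emph{admissible} at $(a,b)$ if there is a fixed point of $\Lambda_{a,b}^p$ whose successive $x$-coordinates satisfy $I_jx_j\ge0$. A \emph{bifurcation curve} of $I$ over an interval $B$ is a continuous, piecewise analytic function $l_I:B\to\R$, with graph in $\Omega$, that has the following property. For $(a,b)\in\Omega$ with $b\in B$, the itinerary is admissible if and only if $a\ge l_I(b)$, and its orbit meets the line $x=0$ if and only if $a=l_I(b)$. The \emph{order of creation} of $I_1,\dots,I_N$ at $b$ is the permutation $\pi$ if
\[
l_{I_{\pi(1)}}(b)<\dots<l_{I_{\pi(N)}}(b).
\]

\begin{thm*}[The main theorem]
Let $B\subset\R$ be a nondegenerate compact interval and $N\ge2$. Choose $I_1,\dots,I_N$ independently and uniformly from $\{-,+\}^p$, and let $p\to\infty$.
\begin{enumerate}
\item With probability tending to one, each $I_j$ has a bifurcation curve over $B$, and at every intersection of two of these curves both are analytic and the intersection is transversal.
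\item Let $b_1,\dots,b_r\in B$ be distinct and let $\pi_1,\dots,\pi_r$ be any permutations. The probability that the order of creation at $b_s$ is $\pi_s$ for every $s$ tends to $(N!)^{-r}$.
\item For every $\epsilon>0$ there is $C$ such that, for all large $p$, with probability at least $1-\epsilon$ the number of intersections of $l_{I_1}$ and $l_{I_2}$ over $B$ lies between $C^{-1}\log p$ and $C\log p$.
\item Let $0$ be interior to $B$ and let $\nu\ge0$ be an integer. Suppose that $b=b(p)\neq0$ satisfies $p|b|^{\nu}\to\infty$ and $p|b|^{\nu+1}\to0$. The probability that $I_1$ and $I_2$ are created in opposite orders at $0$ and at $b$ tends to $\frac12(1-2^{-\nu})$.
\end{enumerate}
\end{thm*}

Almost all words have minimal period $p$, so the theorem can also be read as a count of periodic orbits. The crossing that Ou found for special pairs thus occurs for almost every pair, an unbounded number of times, in any interval of Jacobians of either sign and any size. By (2), the order in the tent family carries asymptotically no information on the order at any fixed $b\ne0$. By (4), the information is lost in steps, at the scales $|b|=p^{-1},p^{-1/2},p^{-1/3},\dots$. Between these scales the proportion of reversed pairs is $0,\frac14,\frac38,\frac7{16},\dots$.

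Random orbits of large period are created close to the boundary of the horseshoe locus. Our second result shows that all orders also occur near every tent map with slope in $(1,2]$.

\begin{thm}\label{thm:local}
Let $1<a_0\le a_1<a_2\le2$, $\hat b>0$, $\tau\in\{-1,+1\}$ and $r\ge1$. Let $\pi_0,\dots,\pi_r$ be permutations of $\{1,\dots,N\}$. There exist $0=b_0<\tau b_1<\dots<\tau b_r<\hat b$ and itineraries $I_1,\dots,I_N$ with the following properties.
\begin{enumerate}
\item Within the half plane $a>a_0$, each $I_j$ has a bifurcation curve $[-|b_r|,|b_r|]\to(a_1,a_2)$.
\item The order of creation at $b_s$ is $\pi_s$ for $0\le s\le r$.
\item If $r=1$, then each curve is analytic and creates one fixed pair of orbits. Between $b_0$ and $b_1$, any two of the curves meet at most once, and transversally.
\end{enumerate}
\end{thm}

Ou's configuration corresponds to $N=2$, $r=1$ and $\tau=+1$.

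The proofs proceed as follows. First, we write the condition of admissibility at one time as $1-P-Q\ge0$, where $P$ depends on the past symbols and $Q$ on the future symbols (Section \ref{sec:symbolic}). This is Ishii's pruning condition \cite{Is97a}. A formula for the differences of $P$ and of $Q$ then gives Theorem \ref{thm:local} (Section \ref{sec:local}).

Second, we derive a quantitative form of Ishii's description of the first tangency (Section \ref{sec:tangency}). Suppose that an itinerary follows the tangency orbit for $k$ steps in the past and $m$ steps in the future. Then the condition at that time begins to hold at a distance comparable to $\xi^m+\eta^{k+1}$ from the horseshoe locus. The idea of playing these two rates against each other is due to Ou \cite{Ou22}.

Third, we study random words (Section \ref{sec:random}). As for the longest run in coin tossing \cite{ER70}, the best matches have $k+m\approx\log_2p$. The optimal way of dividing this sum changes strictly with $b$. Hence different values of $b$ test different places in the word. As in classical extreme value theory \cite{Si60}, maxima that are attained at different places are asymptotically independent.

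Finally, we control the intersections of the curves and prove the main theorem (Section \ref{sec:main}). Its proof uses no earlier result on Lozi maps.

We do not obtain an asymptotic constant in part (3). We also do not know whether the curves of Theorem \ref{thm:local} can always be taken analytic when $r\ge2$.

\section{Symbolic dynamics and formal orbits}\label{sec:symbolic}

The letters $c,C>0$ and $\theta\in(0,1)$ denote constants that may change from line to line. They may depend on $N$ and on the compact set of parameters under discussion, but not on symbol sequences or on $p$. We write $f\asymp g$ if $cg\le f\le Cg$. A family of analytic functions is \emph{regular} if its members and their derivatives up to order two are uniformly bounded on compact subsets of $\Omega$.

It is convenient to allow a third symbol $0$. For $e\in\{-1,0,1\}^{\mathbb Z}$, consider the equations
\begin{equation}\label{eq:formal}
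ax_j=e_j(1-x_{j+1}-bx_{j-1}),\qquad j\in\mathbb Z.
\end{equation}
After division by $a$, the right side is a contraction of $\ell^\infty$ for all complex parameters with $|a|>1+|b|$. The unique bounded solution is the \emph{formal orbit} of $e$. By the Neumann series and the Cauchy estimates, the functions $x_j$ are regular. For the same reason, changing $e$ outside $[-j,j]$ changes $x_0$ and its first derivatives by $O(\theta^j)$. An itinerary $I$ is admissible exactly when its periodic extension $e=I^\infty$ satisfies $e_jx_j\ge0$ for all $j$.

The \emph{past} and the \emph{future} of the index $i$ are $\omega=(e_{i-1},e_{i-2},\dots)$ and $\kappa=(e_{i+1},e_{i+2},\dots)$. If $e_0=0$, then $x_0=0$ and the system splits into two independent halves. In this case, for $j\geq1$, we write $x_j=x_j(\kappa)$ and $x_{-j}=y_j(\omega)$, where $\omega,\kappa$ are the past and the future of $0$. We call these the \emph{half orbits} of $\kappa$ and $\omega$. For arbitrary $\omega$ and $\kappa$, put
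\[
P(\omega)=b\,y_1(\omega),\qquad Q(\kappa)=x_1(\kappa),\qquad G(\omega,\kappa)=1-P(\omega)-Q(\kappa).
\]

\begin{lem}\label{lem:sign}
If $e_i\ne0$ and the index $i$ has past $\omega$ and future $\kappa$, then $e_ix_i=\rho\,G(\omega,\kappa)$, where $\rho$ is regular and $\rho\asymp1$.
\end{lem}

\begin{proof}
Let $i=0$. The sequence $x_j-x_j(\kappa)$, $j\ge1$, is the bounded solution of the homogeneous equations with boundary value $x_0$. By the contraction property, $x_1=Q+\alpha x_0$ with $|\alpha|\le1$. Similarly, $bx_{-1}=P+b\alpha'x_0$ with $|\alpha'|\le1$. Hence $(a+e_0(\alpha+b\alpha'))e_0x_0=G$. The first factor is within $1+|b|$ of $a$, also for complex parameters.
\end{proof}

For a word $v=v_1\cdots v_j$ of signs, let $\Gamma_{-1}=0$, $\Gamma_0=1$ and $\Gamma_i=av_i\Gamma_{i-1}-b\Gamma_{i-2}$. Write $\Gamma(v)=\Gamma_j$. By induction,
\begin{equation}\label{eq:ratio}
|\Gamma_i/\Gamma_{i-1}-av_i|\le\min(1,|b|)\qquad\text{whenever }|a|\ge1+|b|.
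\end{equation}
Thus these ratios are regular. On $\overline\Omega$, the $i$-th ratio has sign $v_i$ and modulus in $[1,a+1]$.

\begin{lem}\label{lem:diff}
Let $v$ be a word of $j\ge0$ signs. For sequences that begin with $v$,
\begin{align*}
Q(\kappa)-Q(\kappa')&=(-1)^j\,\bigl(x_{j+1}(\kappa)-x_{j+1}(\kappa')\bigr)/\Gamma(v),\\
P(\omega)-P(\omega')&=(-1)^jb^{j+1}\bigl(y_{j+1}(\omega)-y_{j+1}(\omega')\bigr)/\Gamma(v).
\end{align*}
\end{lem}

\begin{proof}
Let $f_0=0$, and let $f_i=x_i(\kappa)-x_i(\kappa')$ or $f_i=b^i(y_i(\omega)-y_i(\omega'))$. In both cases $f_{i+1}+av_if_i+bf_{i-1}=0$ for $1\le i\le j$. Hence $f_{j+1}=(-1)^j\Gamma_jf_1$.
\end{proof}

\section{Prescribed orders near the tent family}\label{sec:local}

This section proves Theorem \ref{thm:local} and is not used later. We need four known facts. The first two are due to Ishii and Sands \cite{IS98} and are restated in \cite{Yi10}. The last two are standard properties of tent maps; see \cite{BB04}.
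\begin{enumerate}
\item[(F1)] If $1<a\le2$ and $\kappa$ is an itinerary of the point $1$ under $T_a$, then $\partial_aQ(\kappa)<0$ at $(a,0)$.
\item[(F2)] Given $a_0>1$, the following holds for all small $|b|$. If $a'>a>a_0$, then an itinerary admissible at $(a,b)$ is admissible at $(a',b)$, and its orbit there avoids $x=0$.
\item[(F3)] The slopes $a$ for which $0$ is strictly preperiodic are dense in $(1,2]$.
\item[(F4)] For $1<a\le2$ there is a finite union $A\ni0$ of nondegenerate closed intervals such that $T_a(A)=A$ and the iterated preimages of each point of $A$ are dense in $A$.
\end{enumerate}

Fix $a_*\in(a_1,a_2)$ as in (F3). Write $T=T_{a_*}$ and let $\kappa^*$ be the itinerary of $1$. The cardinality of $A\cap T^{-K}(0)$ is unbounded in $K$. Otherwise $T^K|_A$ would have $O(K)$ monotone pieces, whereas its total variation grows like $a_*^K$. Fix $K$ and a set $Y\subset A\cap T^{-K}(0)$ with $Nr$ elements.

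A \emph{loop} is a finite orbit $z_1,\dots,z_l=0$ of $T$ in $A$ with the following properties: $z_1<1$; the point $z_{l-K}$ belongs to $Y$; and $z_m\kappa^*_m<0$ for some $m<l$. The point $z_{l-K}$ is its \emph{type}, and the least such $m$ is its \emph{depth}. A loop of depth $m$ satisfies $1-z_1\le2a_*^{1-m}$.

\begin{lem}\label{lem:loops}
There is $\rho_1>0$ such that each $y\in Y$ is the type of loops of arbitrarily large depth with $|z_j|\ge\rho_1$ for all $j<l$.
\end{lem}

\begin{proof}
Choose $\rho_0>0$ with $|T^j(1)|\ge2\rho_0$ for all $j\ge0$, and $j_0$ with $a_*^{j_0}\rho_0>4$. For large $j$, the map $T^j$ sends $[1-\rho_0a_*^{-j},1-\rho_0a_*^{-j}/2]$ affinely onto an interval $J\subset A$ of length $\rho_0/2$. On the way, the interval follows $\kappa^*$ and stays at distance at least $\rho_0$ from $0$.

By (F4), some finite set $F$ of preimages of $y$, all of order greater than $j_0$, meets every interval of length $\rho_0/2$ in $A$. Pull a point of $F\cap J$ back to the initial interval and follow its orbit until it reaches $0$. Points of $J$ are at distance at least $\rho_0/2$ from $T^j(1)$, so this is a loop with depth between $j$ and $j+j_0+1$. The bound $\rho_1$ exists because $F$ and $Y$ are finite and $0$ is not periodic.
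\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Concatenate cyclically some loops from Lemma \ref{lem:loops}, all of depth at least $m_0$. The zeros of the resulting periodic sequence $z$ are called \emph{joints}. Let $e_j$ be the sign of $z_j$, with arbitrary symbols at the joints. At $(a_*,0)$, the sequence $z$ solves \eqref{eq:formal} up to an error $O(a_*^{-m_0})$. Therefore the formal orbit satisfies
\[
\|x-z\|_\infty\le C(a_*^{-m_0}+|a-a_*|+|b|).
\]
This includes the half orbits at a joint, since the symbol $0$ is allowed there.

Let $R=[a_*-\gamma,a_*+\gamma]\times[-\beta,\beta]\subset(a_1,a_2)\times(-\hat b,\hat b)$. Choose $\gamma$ small, and then $\beta$ small and $m_0$ large, so that $\|x-z\|_\infty\le\rho_1/2$ on $R$. Since $Q(\kappa^*)=1$ at $(a_*,0)$, by (F1) we may also assume that the function $G$ of every joint has $\partial_aG\ge c$ on $R$ and has opposite signs on the sides $a=a_*\pm\gamma$. Its zero set is then an analytic curve $a=\ell(b)$ with $|\ell'|\le C$. By Lemma \ref{lem:sign} and (F2), the maximum of these curves over the joints is a bifurcation curve within $a>a_0$.

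We now compare two joints, which may belong to different concatenations. Suppose that the loops ending there have types $y\ne\tilde y$, and the loops starting there have depths $m>\tilde m$. The sign of $\ell(b)-\tilde\ell(b)$ is that of
\begin{equation}\label{eq:compare}
\tilde G=(P-\tilde P)+(Q-\tilde Q)\quad\text{at }(\ell(b),b).
\end{equation}
Apply Lemma \ref{lem:diff} at the first disagreement of the pasts and of the futures. There the half orbits have opposite signs and moduli at least $\rho_1/2$. Hence, on $R$,
\begin{align*}
P-\tilde P&=b^kW,& &c\le|W|\le C,& &|\nabla W|\le C,\\
Q-\tilde Q&=\Delta,& &C^{-\tilde m}\le\Delta\le C\theta^{\tilde m},& &|\nabla\Delta|\le C\tilde m\Delta.
\end{align*}
Here $k\in[1,K]$ and the sign of $W$ depend only on $y$ and $\tilde y$. The function $\Delta$ is positive because its sign, $\kappa^*_{\tilde m}\prod_{j<\tilde m}(-\kappa_j^*)$, is also the sign of $1-\tilde z_1$.

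The values of $P$ for $\tau b>0$ thus define a total order $\prec$ on $Y$. Split $Y$ into consecutive groups $Y_1\prec\dots\prec Y_r$ of size $N$, and label $Y_s$ so that $y_{s,\pi_s(1)}\prec\dots\prec y_{s,\pi_s(N)}$. The itinerary $I_j$ will have $r$ joints $(s,j)$, with $s$ taken modulo $r$. The loop ending at $(s,j)$ has type $y_{s,j}$, and the loop starting there has depth $m_{s,j}$.

Put $b_r=\tau\beta$. For $s=r,\dots,1$ in turn, make the following choices. Take the depths $m_{s,\pi_0(1)}<\dots<m_{s,\pi_0(N)}$ larger than $m_0$ and all depths chosen before, and such that $C\theta^{m_{s,j}}<c|b_s|^K$ for all $j$. If $s>1$, take $b_{s-1}$ with $0<\tau b_{s-1}<\tau b_s$ and $C|b_{s-1}|<C^{-m_{s,j}}$ for all $j$.

Let $b=b_s$ with $s\ge1$. For two joints in the groups $1,\dots,s$, the first term of \eqref{eq:compare} dominates. For a joint in group $s$ and one in a group $s'>s$, the second term dominates, and the joint in group $s$ is deeper. Consequently $l_{I_j}(b_s)$ is attained at the joint $(s,j)$, and the order of creation is $\pi_s$. At $b=0$ only the depths matter, and the order is $\pi_0$.

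Finally, let $r=1$. Each itinerary has one joint, so its curve is analytic. On the curve the orbit vanishes at the joint, so it solves \eqref{eq:formal} for both choices of the sign there. These two itineraries therefore share the curve. At an intersection of two curves we have $|b^kW|=\Delta$, hence $|b|\le C\theta^{\tilde m/K}$. At such a point, along $a=\ell(b)$,
\[
b\frac{d}{db}\log\frac{|b^kW|}{\Delta}\ge1-C\tilde m|b|>0
\]
if $m_0$ is large. All zeros of this logarithm on $\tau b>0$ are thus simple and are crossed in the same direction. So \eqref{eq:compare} has at most one zero there, and it is simple.
\end{proof}

\section{The geometry near the first tangency}\label{sec:tangency}

\subsection{The extremal itinerary}

From now on $\tau$ is the sign of $b$, with $\tau=+1$ when $b=0$. On $\overline\Omega$, let
\[
\lambda=\frac{a+\sqrt{a^2-4b}}2,\qquad\mu=\frac b\lambda,\qquad\xi=\frac1\lambda,\qquad\eta=|\mu|.
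\]
On $\Omega$ we have $\xi,\eta<1$. Let $w=(+,-,-,-,\dots)$. Let $w^K$ consist of its first $K$ symbols followed by zeros. Put $H_j=\sum_{i=0}^j\lambda^i\mu^{j-i}$ and, for $K\geq1$,
\[
E_K=|\Gamma(w_1\cdots w_K)|=aH_{K-1}+bH_{K-2},\qquad H_{-1}=0.
\]
By \eqref{eq:ratio}, $H_j$ ($j\geq 0$) and $E_K$ are positive on $\overline\Omega$. On $\Omega$,
\begin{equation}\label{eq:E}
\frac{E_K}{\lambda^K}=\frac{(a+\mu)-(a+\lambda)(\mu/\lambda)^K}{\lambda-\mu}\quad\text{is regular and }\asymp1 .
\end{equation}
Cramer's rule gives
\[
G_K:=G(\tau w^K,w^K)=1-\sum_{j=1}^K(1+|b|^j)\frac{H_{K-j}}{E_K}.
\]
This is continuous on $\overline\Omega$, and $H_{K-j}/E_K\to\xi^j/(1+2\tau\xi\eta)$ as $K\to\infty$. Define
\[
G^*=\frac{1-\Psi}{1+2\tau\xi\eta},\qquad\Psi=\frac{\xi}{1-\xi}+\frac{\eta}{1-\eta}-2\tau\xi\eta,
\]
allowing $G^*=-\infty$ on $\partial\Omega$. The denominator equals $(a+\mu)/\lambda>0$. Dominated convergence gives $G(\tau w,w)=G^*$ on $\Omega$. Fatou's lemma gives $\limsup_KG_K\le G^*$ on $\overline\Omega$.

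\begin{lem}\label{lem:t}
For every $b\in\R$ there is $t(b)>1+|b|$ such that $G^*$ has the sign of $a-t(b)$. The function $t$ is analytic on each half line $\pm b\ge0$, $t(0)=2$, and $\partial_aG^*>0$ at $a=t(b)$. If $a\ge t(b)$, then $\xi,\eta\le\frac12$. Along $a=t(b)$, for $b\ne0$,
\[
\sigma:=b\frac{d}{db}\log\lambda\in(0,1).
\]
In particular, along this curve $\xi$ strictly decreases and $\eta$ strictly increases with $|b|$.
\end{lem}

\begin{proof}
We have $\eta=|b|\xi$ and
\begin{equation}\label{eq:Psi}
\Psi=\xi+\eta+(\xi-\tau\eta)^2+\sum_{j\ge3}(\xi^j+\eta^j).
\end{equation}
For fixed $b$ this is a power series in $\xi$ with nonnegative coefficients. So $\Psi=1$ has a unique positive root, which is simple. Put $t=1/\xi+b\xi$ at this root. By \eqref{eq:Psi}, $\xi(t-1-|b|)=1-\xi-\eta+\tau\xi\eta>0$. Since $\partial_a\xi<0$, the statements on $t$ and $G^*$ follow.

If $\eta\ge\frac12$, then $\Psi\ge\frac{\xi}{1-\xi}+2\eta(1-\xi)>1$. By symmetry, $\xi\ge\frac12$ implies $\Psi>1$ unless $(\xi,\eta)=(\frac12,0)$. Hence, on the curve and for $b\neq0$, both $\Psi_\xi=(1-\xi)^{-2}-2\tau\eta$ and $\Psi_\eta$ are positive. Differentiating $\Psi=1$ gives $\sigma=\eta\Psi_\eta/(\xi\Psi_\xi+\eta\Psi_\eta)$.
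\end{proof}

\begin{lem}\label{lem:extremal}
On bounded subsets of $\{a\ge t(b)\}$, we have $w_jx_j(w)\ge c$ and $\tau w_jy_j(\tau w)\ge c$ for all $j\ge1$.
\end{lem}

\begin{proof}
Solving \eqref{eq:formal}, we find that $x_j(w)$ and $\tau y_j(\tau w)$ equal
\[
\frac{\xi}{(1-z)(1-z')}\left[-1+\left(1+\frac{1-z}{1+2\tau\xi\eta}\right)z^{j-1}\right]
\]
with $(z,z')=(\tau\eta,\xi)$ and $(\tau\xi,\eta)$ respectively. For $j=1$ the bracket is at least $\frac13$. Let $j\ge2$. If $\tau=+1$, the bracket is at most $-1+(2-z)z\le-\frac14$. If $\tau=-1$, then \eqref{eq:Psi} gives $(\xi+\eta)+(\xi+\eta)^2\le1$, so $\xi\eta\le\frac1{10}$. The coefficient of $z^{j-1}$ is then at most $3$, and $z^{j-1}\le\frac14$. Again the bracket is at most $-\frac14$.
\end{proof}

For a pair $(\omega,\kappa)$, let $k$ be the length of the longest common prefix of $\omega$ and $\tau w$. Let $m$ be that of $\kappa$ and $w$.

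\begin{prop}\label{prop:depth}
On bounded subsets of $\{a\ge t(b)\}$, for all $\omega$ and $\kappa$,
\[
G(\omega,\kappa)=G^*+U\xi^m+V\eta^{k+1}.
\]
For each value of $\tau$, the functions $U,V$ are regular and $U,V\asymp1$. A term with an infinite exponent is zero.
\end{prop}

\begin{proof}
Suppose first that all the functions $G$ are nonnegative at $(a,b)$. By Lemma \ref{lem:sign}, each coordinate of each half orbit vanishes or has the sign of its symbol. Lemmas \ref{lem:diff} and \ref{lem:extremal} then give, with $E_0=1$,
\begin{align*}
Q(w)-Q(\kappa)&=\bigl(|x_{m+1}(w)|+|x_{m+1}(\kappa)|\bigr)/E_m,\\
P(\tau w)-P(\omega)&=|b|^{k+1}\bigl(|y_{k+1}(\tau w)|+|y_{k+1}(\omega)|\bigr)/E_k.
\end{align*}
With \eqref{eq:E}, this is the required formula. In particular $\inf_{\omega,\kappa}G=G^*$.

For fixed $b$, the function $\inf G$ is continuous in $a$ and is positive for large $a$. If it vanished at some $a>t(b)$, it would equal $G^*>0$ there. So it is nonnegative for all $a\ge t(b)$.
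\end{proof}

\subsection{The parameter curves of the border collision bifurcation}

Fix a compact interval $B$. Unless another parameter is specified, $\xi$ and $\eta$ are now evaluated at $(t(b),b)$.

\begin{lem}\label{lem:strip}
There is $\delta\in(0,1)$ such that the strip $\Sigma=\{b\in B,\ t(b)-\delta\le a\le t(b)\}$ lies in $\Omega$ and the following hold on $\Sigma$.
\begin{enumerate}
\item If $G(\omega,\kappa)\le c$, then $\partial_aG(\omega,\kappa)\ge c$.
\item Let $v$ be a word of $j$ signs. If $\kappa$ begins with $v{+}{+}{+}$ and $\kappa'$ begins with $v{-}$, then $|Q(\kappa)-Q(\kappa')|\ge c^{j+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
At $a=t(b)$ we have $G\ge0$. Equality forces $\kappa=w$, and $\omega=\tau w$ or $b=0$. In that case $\partial_aG=\partial_aG^*>0$. The space of triples $(\omega,\kappa,b)$ is compact, so $\max(G,\partial_aG)$ has a positive lower bound on the curve. By regularity it has one on a thin strip. This gives (1).

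In (2), the future of the index $j+1$ in the half orbit of $\kappa$ has $m=1$. By Lemma \ref{lem:sign} and Proposition \ref{prop:depth}, $x_{j+1}(\kappa)-x_{j+1}(\kappa')\ge c$ on the curve. This persists on a thin strip. Now apply Lemma \ref{lem:diff} and \eqref{eq:ratio}.
\end{proof}

For a pair $(\omega,\kappa)$, define
\[
\ell(b)=\min\{a\ge t(b)-\delta;\ G(a,b)\ge0\}.
\]
By Lemma \ref{lem:strip}(1), $G(a,b)\ge c(a-\ell(b))$ for $\ell(b)\le a\le t(b)$. Hence $G>0$ for all $a>\ell(b)$. Where $\ell>t-\delta$, it is an analytic curve of simple zeros of $G$. The same inequality, regularity and Proposition \ref{prop:depth} give
\begin{equation}\label{eq:depth}
t(b)-\ell(b)\asymp G(t(b),b)\asymp\xi^m+\eta^{k+1}.
\end{equation}
It also shows that, for any two pairs,
\begin{equation}\label{eq:lip}
|\ell-\tilde\ell|\le C\max_\Sigma|G-\tilde G|.
\end{equation}

A \emph{site} of an itinerary $I$ is an index of $I^\infty$ modulo the length of $I$. The quantities attached to the past and the future of a site $i$ are denoted by $G_i,P_i,Q_i,\ell_i,k_i,m_i$. Note that $k_i$ depends on $\tau$.

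\begin{prop}\label{prop:curve}
There is $K_0$ such that, if $I^\infty$ contains every word of $2K_0+3$ signs, then $l_I=\max_i\ell_i$ is a bifurcation curve of $I$ over $B$, and $l_I>t-\delta$.
\end{prop}

\begin{proof}
On the compact set $\{b\in B,\ 1+|b|\le a\le t(b)-\delta\}$ we have $\limsup_K G_K\le G^*<0$. So it is covered by the open sets $\{G_K<0\}$ with $1\le K\le K_0$, for some $K_0$.

Suppose that $I$ is admissible at $(a,b)\in\Omega$, and let $1\le K\le K_0$. Put the origin at a site with $k,m\ge K+1$. Solve \eqref{eq:formal} on $[1,K]$ and on $[-K,-1]$ in terms of the boundary values. As in Lemmas \ref{lem:sign} and \ref{lem:diff}, using the signs of $x_{\pm(K+1)}$, we get
\[
x_1=Q(w^K)+\alpha x_0+\frac{|x_{K+1}|}{E_K},\qquad
bx_{-1}=P(\tau w^K)+b\alpha'x_0+\frac{|b|^{K+1}|x_{-K-1}|}{E_K},
\]
with $|\alpha|,|\alpha'|\le1$. The equation at $0$ gives $G_K\ge(a-1-|b|)|x_0|\ge0$. Thus $I$ is not admissible when $a\le t(b)-\delta$.

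For $a\ge t(b)-\delta$, Lemma \ref{lem:sign} shows that $I$ is admissible exactly when $a\ge\max_i\ell_i(b)$. So $l_I>t-\delta$, and the orbit meets $x=0$ exactly when $a=l_I(b)$. Locally, $l_I$ is the maximum of finitely many analytic functions.
\end{proof}

A site $i$ of $I$ at which $\ell_i(b)$ is maximal is called a \emph{top site} of $I$ at $b$.

\section{Random itineraries}\label{sec:random}

Let $I_1,\dots,I_N$ be as in the main theorem, with $p$ large. ``With high probability'' means with probability tending to one. Put $n=\lfloor\log_2p\rfloor$ and $D=\lceil\sqrt n\,\rceil$.

\subsection{The location of the top sites}

For $b\in B$, let $k_b$ be the least integer $k\ge0$ with $\eta^{k+1}\le\xi^{n-k}$, and let $m_b=n-k_b$. If $k_b\ge1$, then $\eta^{k_b}>\xi^{m_b+1}$. Since $\eta\le\frac12$ and $\xi\ge c$, this gives
\begin{equation}\label{eq:kb}
m_b\ge cn,\qquad\text{and}\qquad k_b\log(1/\eta)\le Cn\ \text{ if }b\ne0.
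\end{equation}
By Lemma \ref{lem:t}, on each side of $0$ the integer $k_b$ is nondecreasing in $|b|$ and has unit jumps. So $B$ splits into at most $2n+2$ intervals, called \emph{cells}, on which $\tau$ and $k_b$ are constant. We have $k_0=0$, and for fixed $b\ne0$,
\begin{equation}\label{eq:limit}
\frac{k_b}{n}\longrightarrow\frac{\log\xi}{\log\xi+\log\eta}\in(0,1).
\end{equation}
On each side of $0$, this limit is strictly increasing in $|b|$.

A site $i$ is \emph{$(b,z)$-deep} if $k_i\ge k_b-z$ and $m_i\ge m_b-z$. This has probability at most $2^{2z-n}$. If moreover $k_i\ge k_b$, the site is a \emph{$(b,z)$-witness}. Both notions depend only on the cell of $b$. A site is \emph{marked} if it is $(b,D)$-deep for some $b\in B$.

\begin{lem}\label{lem:top}
There is $C_1$ with the following property. If $z\geq0$ and $I$ has a $(b,z)$-witness, then every top site $i$ of $I$ at $b$ satisfies $\xi^{m_i}+\eta^{k_i+1}\le C\xi^{m_b-z}$ and is $(b,C_1(z+1))$-deep.
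\end{lem}

\begin{proof}
Compare $i$ with the witness by \eqref{eq:depth}. This gives the inequality, and hence $m_i\ge m_b-z-C$. If $k_i<k_b$, then $2^{k_b-k_i-1}\le\eta^{k_i+1-k_b}\le C\xi^{-z-1}$.
\end{proof}

Cut each word into $q=\lfloor p/h\rfloor$ \emph{blocks} of length $h=\lfloor\sqrt p\rfloor$ and a remainder. The \emph{window} of a site $i$ consists of the symbols in $[i-n^2,i+n^2]$. The site is \emph{inner} if this interval lies in one block. The proportion of sites that are not inner is $O(n^2/\sqrt p)$.

Fix $\tau$, $0\le k\le n$ and $1\le m\le n$, and let $A_i=\{k_i\ge k,\ m_i\ge m\}$. We claim that
\begin{equation}\label{eq:pair}
\sum_{i<j\le i+h}\Prob(j\text{ is marked}\mid A_i)\le p^{-c}.
\end{equation}
Indeed, a marked site has $m_j\ge cn$. If $j<i+m$ this is impossible, because the future of $j$ begins with $-$. If $i+m\le j\le i+2n$, it has conditional probability at most $2^{-cn}$. If $j>i+2n$, the two events are independent, and $j$ is marked with probability at most $Cn4^D/p$. Summing proves the claim.

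Let $0\le z\le D$ be an integer. A site is a $(b,z)$-witness with probability $2^{z-n}$. By \eqref{eq:pair} and Bonferroni's inequality, a block contains an inner witness with probability $(1-o(1))h2^{z-n}$. The blocks are independent, so
\begin{equation}\label{eq:witness}
\Prob(I_j\text{ has no }(b,z)\text{-witness})\le\exp(-2^{z-1}).
\end{equation}

\begin{lem}\label{lem:typical}
With high probability, the following hold.
\begin{enumerate}
\item[(T1)] There are at most $5^D$ marked sites. They are inner and lie in distinct blocks.
\item[(T2)] For all sites and both values of $\tau$, we have $k_i+m_i\le n+D$.
\item[(T3)] Each word satisfies the hypothesis of Proposition \ref{prop:curve}. For every $b\in B$ it has a $(b,z_0)$-witness, where $z_0=\lceil\log_2n\rceil$. In particular, its top sites at $b$ are $(b,D)$-deep and satisfy $\eta^{k_i+1}\le\xi^{m_b-D}$.
\item[(T4)] Let $i\ne j$ be $(b,D)$-deep for the same $b$. The longest common prefix of their futures has length $M\le\min(m_i,m_j)+5D$. In at least one of the two futures, the $5D$ symbols after the $(M+1)$-st do not form a prefix of $w$. The same holds for the pasts, with $k_i,k_j,\tau w$ in place of $m_i,m_j,w$.
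\end{enumerate}
\end{lem}

\begin{proof}
The expected number of marked sites is $O(n4^D)$. The expected number of those that are not inner, or that are followed by another marked site in the same block, is $O(n4^Dp^{-c})$ by \eqref{eq:pair}. This gives (T1). The expected number of sites violating (T2) is $O(n2^{-D})$. A long random word contains all words of a fixed length with high probability. The rest of (T3) follows from \eqref{eq:witness}, summed over the cells, and from Lemma \ref{lem:top}.

For (T4), it suffices to consider inner sites in distinct blocks that satisfy (T2). The expected number of such pairs, summed over the cells, is $O(n16^D)$. Suppose $m_i\le m_j$. Condition on $k_i$, $m_i$ and the window of $j$. The future symbols in the window of $i$ after the $(m_i+1)$-st are still independent and fair. So each of the two requirements on the futures fails with probability at most $2^{-5D}$. The pasts are treated in the same way, and $n16^D2^{-5D}\to0$.
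\end{proof}

\subsection{The distribution of the marked sites among the words}

Let $\tilde G_i$ and $\tilde\ell_i$ be obtained by replacing all symbols outside the window of $i$ by $0$. By \eqref{eq:lip}, they differ from $G_i$ and $\ell_i$ by $O(\theta^{n^2})$. We fix this value of $\theta$.

\begin{lem}\label{lem:anti}
For each $(a,b)\in\Sigma$ and each site $i$, we have $\Prob(|\tilde G_i(a,b)|\le\theta^{n^2/2})\le e^{-cn^2}$.
\end{lem}

\begin{proof}
Condition on the past half of the window. The event requires $Q$ to lie in a given interval of length $2\theta^{n^2/2}$. Suppose that the first $j\le c'n^2$ future symbols form the word $v$, where $c'$ is a small constant. By Lemma \ref{lem:strip}(2), at least one of the prefixes $v{+}{+}{+}$ and $v{-}{-}{-}$ makes the event impossible. Revealing the symbols three at a time gives the bound $(7/8)^{\lfloor c'n^2/3\rfloor}$.
\end{proof}

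The \emph{label} of a site is the index $j\in\{1,\dots,N\}$ of the word that contains it.

\begin{prop}\label{prop:labels}
Let $\mathcal B\subset B$ be a nonrandom set of at most $n$ points.
\begin{enumerate}
\item With high probability, for each $b\in\mathcal B$ the values $\ell_i(b)$ of the $(b,D)$-deep sites are distinct and are ordered like the values $\tilde\ell_i(b)$. Thus their ranking is determined by their windows.
\item List the marked sites in a random order. Up to an error $o(1)$ in total variation, their labels are independent, uniform, and independent of the list of windows.
\end{enumerate}
\end{prop}

\begin{proof}
A $(b,D)$-deep site has $k_i+1\ge(k_b+1)/(D+1)$. So $t(b)-\ell_i(b)=o(1)$ by \eqref{eq:depth} and \eqref{eq:kb}, and hence $G_i(\ell_i(b),b)=0$. If (1) fails for two such sites, then $|\ell_i(b)-\tilde\ell_j(b)|=O(\theta^{n^2})$. This gives $|\tilde G_i(\tilde\ell_j(b),b)|\le\theta^{n^2/2}$. By (T1), we need only consider disjoint windows. Condition on the window of $j$ and apply Lemma \ref{lem:anti}. The total probability is at most $n(Np)^2e^{-cn^2}=o(1)$.

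The $Nq$ blocks are independent and identically distributed. Given the contents of those that contain an inner marked site, their locations form a uniform sample without replacement from the $Nq$ places. By (T1) we may assume that the sample has size at most $5^D$. It then differs from a sample with replacement by at most $25^D/q=o(1)$ in total variation.
\end{proof}

\section{The random order of bifurcation}\label{sec:main}

\subsection{Intersections of the parameter curves}

\begin{prop}\label{prop:once}
Assume (T2) and (T4), and let $p$ be large. Let $i\ne j$ be $(b,D)$-deep for $b$ in a cell $B'$, and put $k=\min(k_i,k_j)$. Over the interval
\[
B''=\{b\in B'\setminus\{0\};\ \eta^{k+1}\le\xi^{m_b-D}\},
\]
the curves $\ell_i$ and $\ell_j$ meet at most once, and transversally.
\end{prop}

\begin{proof}
Put $m=\min(m_i,m_j)$, $L=\log(1/\eta)\ge\log2$ and $\DD=b\frac{d}{db}$. Note that $|b|\le C/L$. On $B''$, \eqref{eq:depth}, \eqref{eq:kb} and (T2) give
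\begin{equation}\label{eq:sizes}
t-\ell_i,\ t-\ell_j\le p^{-c},\qquad\min(k+1,m)\ge\frac{cn}L,\qquad k\le k_b+2D\le\frac{Cn}L+2D.
\end{equation}
Let $v$ and $v'$ be the longest common prefixes of the two futures and of the two pasts. Let $M$ and $M'$ be their lengths. Let $X$ be the difference of the two values of $x_{M+1}$, and $Y$ that of the two values of $y_{M'+1}$. By Lemma \ref{lem:diff},
\[
\Phi:=\log\left|\frac{P_i-P_j}{Q_i-Q_j}\right|=(M'+1)\log|b|+\log\left|\frac{\Gamma(v)}{\Gamma(v')}\right|+\log\left|\frac YX\right|.
\]
We will show that $\Phi$ is finite and $\DD\Phi>0$ along $a=\ell_i(b)$.

First, we work along $a=t(b)$. There $|X|$ and $|Y|$ are each a sum of two nonnegative terms $\rho G$, as in Lemma \ref{lem:sign}. By (T4) and Proposition \ref{prop:depth}, $|X|\ge c\xi^{5D}$ and $|Y|\ge c\eta^{5D}$. Also $|Y|\ge c\xi^{M'}$, because in a half orbit the future of the index $-M'-1$ has the symbol $0$ in place $M'+1$. Since $M'\le k+5D$ and $\min(DL,n/L+D)\le Cn^{3/4}$, we obtain
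\begin{equation}\label{eq:XY}
|X|,|Y|\ge\exp(-Cn^{3/4}).
\end{equation}
For any pair with matching lengths $k',m'$, differentiating the formula of Proposition \ref{prop:depth} gives
\begin{equation}\label{eq:DG}
|\DD G|\le C|b|(m'+1)\xi^{m'}+C(k'+1)\eta^{k'+1}\le\frac CL\,G\log\frac CG.
\end{equation}
Hence $\DD\log|Y/X|=O(n^{3/4}/L)$. The word $v$ consists of the first $m$ symbols of $w$ and at most $5D$ further symbols. By \eqref{eq:ratio} and \eqref{eq:E}, $\DD\log|\Gamma(v)|=m\sigma+O(|b|D)$. Similarly $\DD\log|\Gamma(v')|=k\sigma+O(|b|D)$. Therefore, by Lemma \ref{lem:t} and \eqref{eq:sizes},
\[
\DD\Phi\ge(k+1)(1-\sigma)+m\sigma-\frac{Cn^{3/4}}L\ge\frac12\min(k+1,m)\ge\frac12.
\]

Second, we move to $a=\ell_i(b)$. Put $d=t-\ell_i$ and $g(s,b)=G_i(t(b)-s,b)$. Differentiate $g(d(b),b)=0$, and use Lemma \ref{lem:strip}(1) and \eqref{eq:DG}. This gives
\[
|\DD d|\le C|b\,\partial_bg(0,b)|+Cd\le p^{-c}.
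\]
Since $d\le p^{-c}$, the bound \eqref{eq:XY} persists between the two curves. There the first and second derivatives of $\Phi-(M'+1)\log|b|$ are at most $\exp(Cn^{3/4})$. So $\DD\Phi$ changes by at most $p^{-c}\exp(Cn^{3/4})=o(1)$, and it remains positive.

Finally, along $a=\ell_i(b)$ we have $G_j=(P_i-P_j)+(Q_i-Q_j)$. An intersection is therefore a zero of $\Phi$, so there is at most one. Near it, $G_j=(Q_i-Q_j)(1-e^{\Phi})$ has a simple zero. This is transversality.
\end{proof}

\subsection{Proof of the main theorem}

We assume (T1)--(T4), which costs a probability $o(1)$.

\begin{proof}[Proof of (1)]
The curves exist by (T3). A point where $l_{I_1}$ is not analytic is an intersection of the curves of two top sites. By (T1), (T3) and Proposition \ref{prop:once}, there are at most $1+(2n+2)25^D<p$ such points. Add the point of $l_{I_1}$ over $b=0$ if $0\in B$. These points depend only on $I_1$. By Lemma \ref{lem:anti}, the probability that some $G_i$ of the word $I_2$ vanishes at one of $p$ given points of $\Sigma$ is at most $p^2e^{-cn^2}$. The same applies to every ordered pair of words. So, with high probability, every intersection has $b\ne0$ and both curves are analytic there. Near the intersection each curve coincides with the curve of a top site. Proposition \ref{prop:once} gives transversality.
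\end{proof}

\begin{proof}[Proof of (2)]
For each $s$, list the $(b_s,D)$-deep sites by decreasing $\ell_i(b_s)$. By (T3), this list contains the top sites of all the words. So the order of creation at $b_s$, read backwards, is the order in which the labels first appear in the list.

The $r$ lists are disjoint. Indeed, suppose that a site $i$ belongs to the lists $s\ne s'$. If $b_sb_{s'}<0$, then $k_{b_s},k_{b_{s'}}>D$ by \eqref{eq:limit}, so the past of $i$ begins with both $+$ and $-$. If $b_sb_{s'}\ge0$, then for a suitable $\tau$,
\[
k_i+m_i\ge n+|k_{b_s}-k_{b_{s'}}|-2D.
\]
By \eqref{eq:limit}, the middle term grows linearly in $n$. This contradicts (T2).

By Proposition \ref{prop:labels}, up to an error $o(1)$ the lists are determined by the windows, and all their labels are then drawn independently and uniformly. Extend each list by infinitely many further independent labels. With high probability this does not affect the first appearances. The orders of first appearance in $r$ independent infinite sequences are independent uniform permutations.
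\end{proof}

In the remaining two parts we take $N=2$. The \emph{leader} at $b$ is the site with the largest $\ell_i(b)$ among the sites of both words. Its label tells which word is created last. At the points of a set $\mathcal B$ as in Proposition \ref{prop:labels}, the leaders are, with high probability, unique and determined by the windows.

\begin{proof}[Proof of (3)]
We begin with the upper bound. Fix a cell and a point $b$ in it. Let $Z$ be the least integer $z\ge0$ such that both words have a $(b,z)$-witness; by (T3), $Z\le z_0$. Let $W_z$ be the number of blocks that contain an inner $(b,C_1(z+1))$-deep site. By Lemma \ref{lem:top}, (T1) and Proposition \ref{prop:once}, there are at most $W_Z^2$ intersections over the cell, apart from $b=0$. The variable $W_z$ is binomial with mean at most $C^{z+1}$. By the Cauchy--Schwarz inequality and \eqref{eq:witness},
\[
\mathbb E[W_Z^2;\,Z\le z_0]\le\sum_{z=0}^{z_0}(\mathbb EW_z^4)^{1/2}\,\Prob(Z\ge z)^{1/2}\le\sum_{z\ge0}C^{z+1}\exp(-2^{z-3})\le C.
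\]
Sum over the $O(n)$ cells and apply Markov's inequality.

For the lower bound, pass to a compact subinterval of $B$ that does not contain $0$, and let $b$ belong to it. By \eqref{eq:witness} and Lemma \ref{lem:top}, there is $z_1=z_1(\epsilon)$ such that the leader at $b$ is $(b,z_1)$-deep with probability at least $1-\epsilon/8$. The expected number of $(b,z_1)$-deep sites with $k_i\ge k_b+z$ is at most $2^{z_1-z+2}$. So, for some integer $z=z(\epsilon)$, the leader satisfies
\begin{equation}\label{eq:near}
|k_i-k_b|<z
\end{equation}
with probability at least $1-\epsilon/4$.

By \eqref{eq:limit}, there are points $b_1<\dots<b_r$, with $cn/z\le r\le n$, whose values $k_{b_s}$ are $2z$ apart. By Markov's inequality, with probability at least $1-\epsilon/2$, \eqref{eq:near} holds at half of them or more. Then at least $r/2$ distinct sites occur as leaders at these points. Apply Proposition \ref{prop:labels}. Each time a new leader appears, its label differs from that of the preceding leader with probability $\frac12$, independently of the earlier labels. Outside a further event of probability $o(1)$, the order therefore reverses at least $r/5$ times.
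\end{proof}

\begin{proof}[Proof of (4)]
Since $n|b|\to0$ and $\xi=\frac12+O(|b|)$, we have $\xi^n\asymp1/p$ and $\eta\asymp|b|$. Hence $k_b=\nu$ for large $p$. Fix $\epsilon>0$; the constants below may depend on it. For an integer $z$, put
\[
S=\{i;\ m_i\ge n-z\},\qquad S'=\{i\in S;\ k_i\ge\nu\},
\]
where $k_i$ refers to the sign of $b$. By \eqref{eq:witness} and Lemma \ref{lem:top}, we can fix $z$ so that, with probability at least $1-\epsilon$, the leader at $0$ lies in $S$ and the leader at $b$ lies in $S'$. For the latter we use that $\eta^{k_i+1}\le C/p$ forces $k_i\ge\nu$, because $p|b|^\nu\to\infty$.

The expected size of $S$ is bounded. Let $A_i=\{i\in S\}$, where $i$ runs over the inner sites of one block. By \eqref{eq:pair}, $\sum_{i<j}\Prob(A_i\cap A_j)\le p^{-c}\sum_i\Prob(A_i)$. So the law of the block conditioned on $\bigcup_iA_i$ is within $O(p^{-c})$, in total variation, of the average of its laws conditioned on the $A_i$. Thus, up to an error $o(1)$ and given the size of $S$, the windows of its sites are independent. Their symbols are independent and fair, except for the $n-z$ prescribed ones.

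Consequently there is a constant $z'$ such that, with probability at least $1-\epsilon$, the following holds for all distinct $i,j\in S$. The longest common prefix of their futures has length $M\le n+z'$, and after the $(M+1)$-st symbol neither future follows $w$ for $z'$ steps. By Lemma \ref{lem:sign} and Proposition \ref{prop:depth}, the two values of $x_{M+1}$ differ by at least $c$ at the parameter $(2,0)$. This persists on the disc of radius $C(|b|+1/p)$ around $(2,0)$, which contains the points $(\ell_i(0),0)$ and $(\ell_i(b),b)$ for $i\in S$. On this disc $|\Gamma_M|\le Cp$ by \eqref{eq:ratio}. So $Q_i-Q_j$ has a constant sign there, and $|Q_i-Q_j|\ge c/p$.

On the other hand, $P$ vanishes when the Jacobian is $0$. At the Jacobian $b$, Lemma \ref{lem:diff} gives $|P_i-P_j|\le C|b|^{\nu+1}=o(1/p)$ for $i,j\in S'$. The sign of $\ell_i-\ell_j$ is that of $(P_i-P_j)+(Q_i-Q_j)$ at $a=\ell_i$. Hence the leader at $0$ maximizes $Q$ over $S$, and the leader at $b$ maximizes $Q$ over $S'$. They coincide exactly when the first one lies in $S'$. That site is selected by the future halves of the windows alone, so this has probability $2^{-\nu}+O(\epsilon)+o(1)$, with an absolute implied constant.

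If the leaders coincide, the order is the same at $0$ and at $b$. If they are distinct, their labels differ with probability $\frac12$, up to a total error $o(1)$, by Proposition \ref{prop:labels}. Let $p\to\infty$ and then $\epsilon\to0$.
\end{proof}

\end{document}
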